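# A short proof of the Ferrari–Macris theorem on intermixed edge and bulk levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Macris proved that, inside the first Landau band, the spectrum of a disordered Hall cylinder consists of edge levels with currents of order one, intermixed with bulk levels with negligible currents. We give a short, self-contained proof under the same hypotheses, with better constants. The main tool is a unitary that commutes exactly with the velocity and moves the two walls onto two auxiliary copies of the cylinder.

## 1. The theorem

### The model

On $L^2(\mathbb R\times\mathbb R/L\mathbb Z)$ let $v=p_y-Bx$ and
$$H_0=\tfrac12(p_x^2+v^2),\qquad H=H_0+V_\omega+U_\ell+U_r,$$
$$H_b=H_0+V_\omega,\qquad H_\alpha=H_0+U_\alpha\quad(\alpha=\ell,r).$$
The *current* of a normalized state $\psi$ is $J(\psi)=\langle\psi,v\psi\rangle$.

The walls are $U_\ell(x)=u_\ell(-x-L/2)$ and $U_r(x)=u_r(x-L/2)$. The fixed profiles $u_\alpha$ are differentiable and polynomially bounded. They vanish on $(-\infty,0]$ and increase strictly to $\infty$ on $[0,\infty)$.

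The disorder is $V_\omega=\sum_{i\in\Lambda}X_iV_i$. Here $\Lambda$ is the set of integer points with $|x|\le L/2-\log L$ and $|y|\le L/2$. The function $V_i$ is the translate to $i$ of a bump $0\le V\le V_0$ supported in the ball of radius $1/4$. The $X_i$ are independent, with common density $h\in C^2([-1,1])$. Thus $|\Lambda|\le L^2$ and
$$|V_\omega|\le Q:=\sum_iV_i\le V_0 .$$
All potentials vanish in the two *clean strips* $L/2-\log L+\frac14\le|x|\le L/2$.

These operators are essentially self-adjoint on $C_c^\infty$, and $H$ has discrete spectrum. Fix $0<\varepsilon<V_0<B/4$ and put $\Delta=[B/2+\varepsilon,\,B/2+V_0]$. The hypotheses of [1], with fixed $d,\mu,\theta>0$, are as follows.

**(H1)** $\operatorname{dist}(\sigma(H_\ell)\cap\Delta,\ \sigma(H_r)\cap\Delta)\ge d/L$.

**(H2)** With probability at least $1-L^{-\theta}$, each of the orthonormal eigenfunctions $\psi_\beta$ of $H_b$ with eigenvalue $E_\beta\in\Delta$ has a line $y=\bar y_\beta$ on which $|\psi_\beta|\le e^{-\mu L}$ and $|\partial_y\psi_\beta|\le e^{-\mu L}$.

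Constants $c,C>0$ and the meaning of "large $L$" depend only on the fixed data above and on $p$.

**Theorem.** *Let $p>5$ and $\tau=e^{-B(\log L)^2/101}$. Let $L$ be large, and suppose (H1) and (H2) hold for this $L$. With probability at least $1-L^{-\theta}-CL^{5-p}$, the set $\sigma(H)\cap\Delta$ is a disjoint union $\Sigma_\ell\cup\Sigma_b\cup\Sigma_r$ with the following properties, for $\alpha=\ell,r$.*

**(a)** *Each $E\in\Sigma_\alpha$ is simple and lies within $\tau$ of an eigenvalue $e$ of $H_\alpha$, with distinct $e$ for distinct $E$. Conversely, each eigenvalue of $H_\alpha$ in $\Delta$ lies within $\tau$ of exactly one eigenvalue of $H$.*

**(b)** *The currents of the eigenfunctions belonging to $E$ and $e$ differ by at most $\tau$.*

**(c)** *Counted with multiplicity, $\Sigma_b$ has as many levels as $\sigma(H_b)\cap\Delta$. Moreover $\operatorname{dist}(\Sigma_b,\Sigma_\alpha)\ge L^{1-p}$.*

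**(d)** *Every normalized eigenfunction $\psi$ of $H$ with eigenvalue in $\Sigma_b$ has $|J(\psi)|\le\tau$.*

### Previous work

This classification is Theorem 1 of Ferrari and Macris [1], reviewed in [2]. They take $p\ge7$ and obtain probability $1-3L^{-\min(\theta,p-6)}$. Their errors are $e^{-\gamma B(\log L)^2}$, and their proof gives any $\gamma<1/1024$. Our bounds imply theirs.

I know of no other proof. The papers [3, 4] treat edge currents at energies between Landau bands. The recent paper [5] treats absolutely continuous spectrum of half-space operators in a mobility gap.

**Endpoints.** In [1] the level $e$ in (a) is said to lie in $\Delta$. This is automatic unless a level of $H_\ell$ or $H_r$ lies outside $\Delta$ but within $\tau$ of it, a case that [1] does not discuss. Our statement covers that case too. If disorder pushes such a level into $\Delta$, the resulting eigenvalue has a current of order one by (b). By Lemma 1 it is at least $L^{1-p}$ from every level of $H_\ell$ and $H_r$ in $\Delta$. So our $e$ lies outside $\Delta$ only when no classification with $e\in\Delta$ exists.

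### What is new

The proof in [1] uses:

- Kummer-function bounds on the Landau resolvent kernel;
- a geometric resolvent expansion and contour integrals for the spectral projections;
- the spectral averaging theorem;
- pointwise bounds on eigenfunctions and their derivatives;
- a second probabilistic argument that confines the bulk levels to tiny intervals.

None of these is needed here. We compare $H\oplus H_0\oplus H_0$ with $H_b\oplus H_\ell\oplus H_r$ by a single unitary. In each Fourier mode the unitary varies only far from that mode's guiding centre, so one integration by parts gives a Gaussian error bound. Edge and bulk levels are then treated by the same argument.

Cut-and-paste unitaries come from Bunke's relative index theorem [6]. Weighted decay estimates and quasimode counting are classical; see [7]. Lemma 4 adapts Wegner's argument [8], using the distance to the Landau levels as in [9]. The inequality of Lemma 5 is essentially that of [1, Lemma 2]. All of these steps are proved below. Otherwise we use only textbook spectral theory, analytic perturbation theory and elliptic regularity.

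## 2. Preliminaries

Write $S^t$ for the closed $t$-neighbourhood of $S\subset\mathbb R$, and $n(M,S)$ for the rank of the spectral projection $1_S(M)$. Put
$$I=[B/2+\varepsilon/2,\ B],\qquad \eta=e^{-B(\log L)^2/100},\qquad\delta=2L^{1-p}.$$
Both $\eta/\tau$ and $\tau/\delta$ tend to zero faster than any power of $1/L$.

In the Fourier mode $e^{iky}$, $k\in\frac{2\pi}L\mathbb Z$, the operator $v$ is multiplication by $k-Bx$. So $H_0$ is a harmonic oscillator centred at $k/B$, with eigenvalues $(\nu+\frac12)B$, none of which lies in $I$. The usual oscillator estimate and the spectral theorem give
$$\|p_xf\|+\|vf\|+\|p_x^2f\|+\|v^2f\|\le C\|H_0f\|, \tag{1}$$
$$\|H_0(H_0-E)^{-1}\|\le C\qquad(E\in I). \tag{2}$$

The modes of $H_\alpha$ are unitarily equivalent to $\frac12p_t^2+\frac12B^2t^2+u_\alpha(t+s)$, where $s=\pm k/B-L/2$. Only the lowest eigenvalue $e_\alpha(s)$ can lie below $3B/2$. The function $e_\alpha$ is analytic, independent of $L$, and runs from $B/2$ to $\infty$. By the Feynman–Hellmann formula, $e_\alpha'(s)$ is the ground-state expectation of $u_\alpha'(t+s)$, which is positive, and the current is $\pm e_\alpha'(s)/B$.

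We call the eigenvalues of $H_\ell$ and $H_r$ in $I$ *edge levels*. Since $s$ moves in steps of $2\pi/(BL)$, the levels of each edge are simple, are at least $c/L$ apart, and have $c\le|J|\le C$.

**Lemma 1.** *Each edge level in $\Delta^\tau$ is a simple eigenvalue of $H_\ell\oplus H_r$, at distance more than $\delta$ from the rest of that operator's spectrum.*

*Proof.* Otherwise a left level and a right level, one of them in $\Delta^\tau$, are within $\delta$ of each other. By (H1) they are not both in $\Delta$, so both are within $2\delta$ of an endpoint $E_*$ of $\Delta$.

By Taylor's formula, for fixed $m$, the $m$-th next level of $H_\alpha$ towards the interior of $\Delta$ is $E_*\pm ma_\alpha/L+O(L^{-2})$. Here $a_\alpha>0$ is independent of $L$, and the sign depends only on $E_*$. By Dirichlet's approximation theorem there are positive integers with $|m_\ell a_\ell-m_ra_r|<d/2$. For large $L$ the two corresponding levels lie in $\Delta$ and violate (H1). ∎

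## 3. Moving the walls

On $\mathbb C^3$-valued functions consider
$$A=H\oplus H_0\oplus H_0,\qquad A'=H_b\oplus H_\ell\oplus H_r .$$
In $I$, the spectrum of $A$ is that of $H$, with the same multiplicities.

**Lemma 2.** *There is a unitary $W$ commuting with $v$ such that*
$$\|(A'-E)W\Psi\|\le\eta \tag{3}$$
*whenever $A\Psi=E\Psi$, $\|\Psi\|=1$ and $E\in I$. The same holds with $A$ and $A'$ interchanged and $W^*$ in place of $W$.*

*Proof.* **Construction.** Let $w=\frac17\log L$, and fix a mode $k$. Each clean strip contains an interval of length $6w$. Either the first or the last third of that interval is at distance at least $w$ from $k/B$. Call that third $T_\alpha=[x_\alpha-w,x_\alpha+w]$, for $\alpha=\ell,r$. It depends on $k$.

Since $U(3)$ is connected, there is a smooth $R_k:\mathbb R\to U(3)$ with
$$R_k(x)=\begin{cases}\text{the permutation matrix }(1\,2),&x\le x_\ell-1,\\ \text{the identity},&x_\ell+1\le x\le x_r-1,\\ \text{the permutation matrix }(1\,3),&x\ge x_r+1.\end{cases}$$
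We use translates of two fixed paths for the transitions, so $R_k'$ and $R_k''$ are bounded uniformly in $k$ and $L$. Define $W$ mode by mode:
$$(W\Psi)_k(x)=R_k(x)\Psi_k(x).$$
It is unitary and commutes with $v$.

On each of the three regions outside the clean strips, $W$ is a constant matrix, the same for all $k$. Checking each region gives
$$W\operatorname{diag}(V_\omega+U_\ell+U_r,0,0)=\operatorname{diag}(V_\omega,U_\ell,U_r)\,W .$$
Therefore $(A'-E)W\Psi=[\frac12p_x^2,W]\Psi$, whose $k$-th mode is
$$-R_k'\Psi_k'-\tfrac12R_k''\Psi_k . \tag{4}$$
This holds in the sense of distributions. The $L^2$ bound below and essential self-adjointness then show that $W\Psi\in D(A')$.

**Estimate.** Put $\kappa=Bw$. On $T_\alpha$ the function $f=\Psi_k$ solves $f''=qf$, where $q=(k-Bx)^2-2E\ge\kappa^2-2B$. For large $L$ this gives
$$(|f|^2)''=2|f'|^2+2q|f|^2\ \ge\ 2|f'|^2+(\kappa^2+2)|f|^2 .$$
Let $\rho(x)=\cosh\big(\kappa(w-|x-x_\alpha|)\big)-1$. Both $\rho$ and $\rho'$ vanish at the ends of $T_\alpha$. The kink of $\rho$ at $x_\alpha$ is concave, so $\rho''\le\kappa^2(\rho+1)$ as measures. Multiply the last display by $\rho$ and integrate by parts twice. The terms $\kappa^2\rho|f|^2$ cancel, leaving
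$$2\int_{T_\alpha}\rho\,(|f'|^2+|f|^2)\le\kappa^2\int_{T_\alpha}|f|^2 .$$
The function (4) is supported in the two intervals $|x-x_\alpha|\le1$, where $\rho\ge\frac14e^{\kappa(w-1)}$. Summing over $\alpha$ and $k$ gives
$$\|(A'-E)W\Psi\|\le C\kappa\,e^{-Bw(w-1)/2}\le\eta,$$
because $w^2/2=(\log L)^2/98$. For the reverse statement, replace $R_k$ by $R_k^*$. ∎

## 4. Bulk levels avoid edge levels

**Lemma 3.** *For every $\omega$, $n(H_b,I)\le CL^2$.*

*Proof.* Compute a Hilbert–Schmidt norm in the eigenbasis $L^{-1/2}e^{iky}\xi_\nu(x-k/B)$ of $H_0$, where the $\xi_\nu$ are the normalized oscillator eigenfunctions:
$$\|V_\omega H_0^{-1}\|_{HS}^2\le\sum_{\nu\ge0}\frac{V_0^2}{(\nu+\frac12)^2B^2}\sum_k\int_{-L/2}^{L/2}|\xi_\nu(x-k/B)|^2dx\le CL^2 .$$
The last step holds because the intervals $[-L/2,L/2]-k/B$ cover each point at most $1+BL^2/2\pi$ times. By Weyl's theorem, the spectrum of $H_b$ in $I$ is discrete.

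A normalized eigenfunction with eigenvalue $E\in I$ satisfies $\psi=-(H_0-E)^{-1}V_\omega\psi$. Hence $1\le C\|H_0^{-1}V_\omega\psi\|^2$ by (2). Summing over orthonormal eigenfunctions gives $n(H_b,I)\le C\|H_0^{-1}V_\omega\|_{HS}^2\le CL^2$. ∎

The next estimate treats all levels of one edge at once, which saves a factor $L$ over a union bound.

**Lemma 4.** *Fix $a>0$. Let $F\subset\Delta^\tau$ be a nonrandom set whose points are at least $a/L$ apart. Then*
$$\mathbb P\big(\sigma(H_b)\cap F^\delta\ne\emptyset\big)\le C\delta L^4 .$$

*Proof.* Fix $\chi\in C_c^\infty(-a/2,a/2)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
$$g(E)=\sum_{e\in F}\arctan\Big(\frac{E-e}\delta\Big)\,\chi\big(L(E-e)\big),\qquad G=\operatorname{Tr}g(H_b).$$
The summands have disjoint supports in the interior of $I$, and $L\delta\to0$. Hence
$$|g|\le2,\qquad g'\ge(2\delta)^{-1}1_{F^\delta}-CL .$$
By Lemma 3, $|G|\le CL^2$.

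Every normalized eigenfunction $\psi_\beta$ of $H_b$ with $E_\beta\in I$ satisfies
$$\varepsilon^2/4\le\|(H_0-E_\beta)\psi_\beta\|^2=\|V_\omega\psi_\beta\|^2\le V_0\langle\psi_\beta,Q\psi_\beta\rangle\le V_0^2 .$$
By analytic perturbation theory, $G$ is smooth in each $X_i$. The Feynman–Hellmann formula and Lemma 3 give
$$\sum_{i\in\Lambda}\frac{\partial G}{\partial X_i}=\sum_\beta g'(E_\beta)\langle\psi_\beta,Q\psi_\beta\rangle\ge\frac c\delta\,n(H_b,F^\delta)-CL^3 .$$
On the other hand, integration by parts in $X_i$ gives
$$\mathbb E\,\frac{\partial G}{\partial X_i}\le\big(h(1)+h(-1)+\|h'\|_1\big)\sup|G|\le CL^2 .$$
Since $|\Lambda|\le L^2$, we obtain $\mathbb E\,n(H_b,F^\delta)\le C\delta L^4$. Markov's inequality finishes the proof. ∎

## 5. Velocity between bulk states

**Lemma 5.** *On the event in (H2), for all $E_\beta,E_{\beta'}\in\Delta$,*
$$|\langle\psi_\beta,v\psi_{\beta'}\rangle|\le L|E_\beta-E_{\beta'}|+CL\eta .$$

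*Proof.* Let $(\cdot,\cdot)_y$ and $\|\cdot\|_y$ be the inner product and norm of $L^2(dx)$ on the line at height $y$. We have $\partial_y(e^{-iBxy}f)=ie^{-iBxy}vf$. So for $f,g\in D(v)$ the function $(f,g)_y$ is absolutely continuous in $y$, with
$$\partial_y(f,g)_y=i(f,vg)_y-i(vf,g)_y . \tag{5}$$
In particular $\|f\|_y^2\le L^{-1}\|f\|^2+2\|f\|\|vf\|$. Together with (1), this gives for every $y$
$$\|f\|_y+\|vf\|_y\le C\|H_0f\|. \tag{6}$$

Write $\psi=\psi_\beta$, $\varphi=\psi_{\beta'}$ and $\bar y=\bar y_{\beta'}$. The flux
$$j(y)=\tfrac12(\psi,v\varphi)_y+\tfrac12(v\psi,\varphi)_y$$
has integral $\langle\psi,v\varphi\rangle$ over one period. The operator $H_b-\frac12v^2=\frac12p_x^2+V_\omega$ is symmetric on each line, so (5) gives the continuity equation
$$j'(y)=\tfrac i2\big[(\psi,v^2\varphi)_y-(v^2\psi,\varphi)_y\big]=i(E_{\beta'}-E_\beta)(\psi,\varphi)_y$$
for almost every $y$. By Cauchy–Schwarz, $|j(y)|\le|j(\bar y)|+|E_\beta-E_{\beta'}|$. By (6) applied to $\psi$, it remains to prove
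$$\|\varphi\|_{\bar y}+\|v\varphi\|_{\bar y}\le C\eta . \tag{7}$$

Let $\zeta(x)=\chi(\eta x)$, with a fixed $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Split $\varphi=\zeta\varphi+(1-\zeta)\varphi$.

By elliptic regularity $\varphi$ is $C^1$, so its traces are its pointwise values. Since $|x|\le C/\eta$ on the support of $\zeta$, (H2) shows that $\zeta\varphi$ contributes at most $C\eta^{-3/2}e^{-\mu L}\le\eta$ to (7).

Since $\zeta=1$ on the support of $V_\omega$,
$$\|(H_0-E_{\beta'})(1-\zeta)\varphi\|=\|\zeta'\partial_x\varphi+\tfrac12\zeta''\varphi\|\le C\eta .$$
By (2) and (6), $(1-\zeta)\varphi$ also contributes at most $C\eta$ to (7). ∎

## 6. Proof of the theorem

**The event.** Apply Lemma 4 to three sets: $\sigma(H_\ell)\cap\Delta^\tau$, $\sigma(H_r)\cap\Delta^\tau$, and the two endpoints of $\Delta$. With probability at least $1-L^{-\theta}-CL^{5-p}$, the event in (H2) occurs and $\sigma(H_b)$ is more than $\delta$ away from all three sets. Fix such an $\omega$.

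By a *cluster* we mean either the set $K_b=\sigma(H_b)\cap\Delta$ or a singleton $\{e\}$ with $e$ an edge level in $\Delta^\tau$. By Lemma 1 and the choice of $\omega$:

- the clusters partition $\sigma(A')\cap\Delta^\tau$;
- each cluster is more than $\delta$ away from the rest of $\sigma(A')$;
- $n(A',\{e\})=1$, $\ n(A',K_b)=n(H_b,\Delta)\le CL^2$, and $K_b^\delta\subset\Delta$.

**Levels.** Let $S\subset I$ be closed. Suppose $A$ has $m\le L^3$ orthonormal eigenvectors $\Psi_j$ with eigenvalues in $S$. By (3) and the spectral theorem, $\|1_{\mathbb R\setminus S^\tau}(A')W\Psi_j\|\le\eta/\tau$. Therefore
$$n(A',S^\tau)\ge\sum_{j=1}^m\|1_{S^\tau}(A')W\Psi_j\|^2\ge m(1-\eta^2/\tau^2)>m-1 ,$$
so $n(A',S^\tau)\ge m$. The same holds with $A$ and $A'$ interchanged.

Taking $m=1$ shows that every eigenvalue of $H$ in $\Delta$ is within $\tau$ of a cluster. For each cluster $K$ we also get
$$n(A',K)\le n(H,K^\tau)\le n(A',K^{2\tau})=n(A',K),$$
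so these numbers are equal. The restriction $m\le L^3$ is harmless: if the middle inequality failed, we could take $m=n(A',K)+1\le CL^2$.

Define
$$\Sigma_b=\sigma(H)\cap K_b^\tau,\qquad\Sigma_\alpha=\sigma(H)\cap\Delta\cap\sigma(H_\alpha)^\tau .$$
These three sets partition $\sigma(H)\cap\Delta$ and are at least $\delta-2\tau\ge L^{1-p}$ apart. Together with the equality of ranks, this proves (a) and (c).

**Currents.** Let $K$ be a cluster, and let $H\psi=E\psi$ with $\|\psi\|=1$ and $E\in K^\tau$. Put
$$\Phi=W(\psi,0,0),\qquad\Phi_K=1_K(A')\Phi .$$
By (3) and the isolation of $K$, we have $\|\Phi-\Phi_K\|\le2\eta/\delta$. Since $W$ commutes with $v$, we have $\langle\Phi,v\Phi\rangle=J(\psi)$ and $\|v\Phi\|=\|v\psi\|$. The form bounds $v^2\le2(H+V_0)$ and $v^2\le2(A'+V_0)$ give $\|v\Phi\|+\|v\Phi_K\|\le C$. Hence
$$|J(\psi)-\langle\Phi_K,v\Phi_K\rangle|\le C\eta/\delta . \tag{8}$$

If $K=\{e\}$, then $\Phi_K$ is a multiple of the normalized edge eigenfunction $\varphi_e$, and $1-\|\Phi_K\|^2\le(2\eta/\delta)^2$. So (8) gives $|J(\psi)-J(\varphi_e)|\le C\eta/\delta\le\tau$. This proves (b).

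If $K=K_b$, then $\Phi_K=(\sum_\beta z_\beta\psi_\beta,0,0)$, with at most $CL^2$ terms. We have $|z_\beta|\le1$, and (3) gives $|z_\beta||E_\beta-E|\le\eta$. Thus $|z_\beta z_{\beta'}||E_\beta-E_{\beta'}|\le2\eta$. By Lemma 5,
$$|\langle\Phi_K,v\Phi_K\rangle|\le\sum_{\beta,\beta'}|z_\beta z_{\beta'}|\,\big(L|E_\beta-E_{\beta'}|+CL\eta\big)\le CL^5\eta .$$
With (8), this gives $|J(\psi)|\le C(L^5+\delta^{-1})\eta\le\tau$, which proves (d). ∎
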